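\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{con}[theo]{Conjecture}
\newtheorem{obs}[theo]{Observation}

\title{A short proof that projective planar $4$- and $5$-graphs with no Petersen-minor are class $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kidner, Steffen and Yu showed that for $r \leq 5$, a projective planar $r$-graph without a Petersen-minor can be edge-colored with $r$ colors. We give a short proof, based on $2$-factors with exactly two odd circuits. The only coloring theorem we assume is the cubic case. In particular, the argument also reproves Guenin's theorem on planar $4$- and $5$-graphs.
\end{abstract}

\section{Introduction}

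Graphs are finite and loopless, and parallel edges are allowed. We write $G_s$ for the underlying simple graph of $G$, and $m(uv)$ for the number of edges of $G$ that join $u$ and $v$. An edge $uv$ of $G_s$ with $m(uv)=k$ is a \emph{$k$-edge}. A \emph{circuit} is a connected $2$-regular graph, and a \emph{$2$-factor} is a spanning $2$-regular subgraph.

A set $X \subseteq V(G)$ \emph{spans} the edges with both ends in $X$. The edges with exactly one end in $X$ form the \emph{cut} $\partial_G(X)$, which is \emph{odd} if $|X|$ is odd. Deleting the edges spanned by $X$ and identifying the vertices of $X$ gives the graph $G/X$. An \emph{$r$-graph} is an $r$-regular graph whose odd cuts all have at least $r$ edges. An $r$-regular graph is \emph{class $1$} if its edge set is the union of $r$ disjoint perfect matchings, and \emph{class $2$} otherwise.

In Tait's formulation, the 4-Color-Theorem says that planar $3$-graphs are class $1$. Seymour conjectured the same for planar $r$-graphs. This was proved by Guenin \cite{Guenin} for $r \in \{4,5\}$, and in \cite{DKK,CEKS,CES} for $r \in \{6,7,8\}$. The following stronger conjecture is also due to Seymour, see \cite{DKK}.

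\begin{con} \label{Conj: Petersen}
Every $r$-graph of class $2$ has a Petersen-minor.
\end{con}

The case $r=3$ is Tutte's three-edge-coloring conjecture, whose proof was recently completed in \cite{apex}. We need it only in the projective plane. There, Inoue, Kawarabayashi, Miyashita, Mohar and Sonobe showed that every $2$-connected cubic graph of class $2$ can be reduced to the Petersen graph along cuts of size $2$ and $3$. We use their computer-assisted result in the following form.

\begin{theo}[\cite{IKMMS}] \label{Thm: cubic}
Every projective planar $3$-graph of class $2$ has a Petersen-minor.
\end{theo}

Kidner, Steffen and Yu extended this to degrees $4$ and $5$. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theo}[\cite{KSY}] \label{Thm: main}
For $r \leq 5$, every projective planar $r$-graph with no Petersen-minor is class $1$.
\end{theo}

Like the proof in \cite{KSY}, ours follows Guenin's plan: small cuts provided by induction on $r$ restrict the faces of a minimum counterexample, and discharging gives a contradiction. Lemma~\ref{Lemma: mates} is a version of Guenin's lemma on mates, and the swap in Lemma~\ref{Lemma: swap} is used in \cite{DKK,KSY}. The contraction in Lemma~\ref{Lemma: contraction} is a common form of three reductions from \cite{KSY}. From Chudnovsky, Edwards and Seymour \cite{CES} we take the use of the weighted simple graph, the initial charge, the way big faces are counted, and the notions of a door and a big face, which we modify.

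The simplification has three sources. First, we replace packings of $T$-joins by a single $2$-factor with two odd circuits. All the colorings we need then come from two elementary operations, and a short count (Lemma~\ref{Lemma: doors}) replaces Guenin's lemma on bad triangles. Second, one argument (Lemma~\ref{Lemma: two paths}) excludes the critical faces of sizes $4$, $5$ and $6$, with no swaps along $6$-circuits. Third, we let $4$-faces receive charge, so that their neighboring triangles need no analysis. For $r=5$, three structural lemmas and two discharging rules take the place of the ten lemmas and seven rules of \cite{KSY}. Also, the planar case, which is quoted from \cite{Guenin} in \cite{KSY}, is covered by the same argument.

The rest of this section treats $r=4$ and $r=5$ together. The two cases are finished in Sections~\ref{Sec: 4} and~\ref{Sec: 5}, and Section~\ref{Sec: remarks} records what else the proof gives.

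\subsection{Preliminaries}

In an $r$-regular graph, $|\partial(X)| \equiv r|X| \pmod 2$. Every perfect matching meets every odd cut, and the components of an $r$-graph are $r$-graphs of even order. A cut $\partial(X)$ is \emph{non-trivial} if both $X$ and its complement $\overline{X}$ have more than one vertex. An odd cut of size $r$ in an $r$-graph is \emph{tight}.

\begin{obs} \label{Obs: tight}
Every $r$-graph with at most four vertices is class $1$. If $\partial(X)$ is a tight cut of an $r$-graph $G$, then $G/X$ and $G/\overline{X}$ are $r$-graphs, and if both are class $1$, then so is $G$.
\end{obs}

\begin{proof}
In a regular graph on four vertices, complementary pairs of vertices are joined by equally many edges. This gives the first statement. Odd cuts of $G/X$ and $G/\overline{X}$ are odd cuts of $G$. In colorings of these two graphs the edges of $\partial(X)$ have distinct colors, so the colorings agree on $\partial(X)$ after renaming colors.
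\end{proof}

We use one standard fact on embeddings. A $2$-connected simple projective planar graph has an embedding in the sphere or the projective plane in which every face is a disc bounded by a circuit. For planar graphs, take any embedding in the sphere. An embedding of a non-planar graph in the projective plane has face-width at least $2$, since otherwise cutting along a non-contractible curve would give a plane embedding. For $2$-connected graphs this implies the assertion, see \cite[Proposition~5.5.11]{MT}.

\subsection{Minimum counterexamples}

Theorem~\ref{Thm: main} is immediate for $r \leq 2$, and for $r=3$ it is Theorem~\ref{Thm: cubic}. Suppose that it fails. Choose a counterexample $G$ with $r \in \{4,5\}$ minimum, then with $|V(G)|$ minimum, and then with $q(G)=\sum_{e \in E(G_s)} m(e)^2$ maximum. Put $H=G_s$. Both hypotheses on $G$ are preserved by taking minors and by adding parallel edges. Hence:

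\begin{itemize}
\item[(M)] An $r$-graph $G'$ is class $1$ if $G'_s$ is a minor of $H$, and either $G'$ has fewer vertices than $G$ or $q(G')>q(G)$.
\end{itemize}

In particular $G$ is connected, and $|V(G)| \geq 6$ by Observation~\ref{Obs: tight}. The next lemma is standard, compare \cite[2.1]{CES}.

\begin{lem} \label{Lemma: basic}
The following hold.
\begin{enumerate}
\item Every non-trivial odd cut of $G$ has at least $r+2$ edges.
\item Any three vertices span at most $r-1$ edges of $G$.
\item $H$ is $2$-connected and has minimum degree at least $3$.
\item For every perfect matching $M$ of $G$ there is an odd cut $D$ with $|D \setminus M| \leq r-3$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Otherwise, by parity, there is a non-trivial tight cut $\partial(X)$. An odd component of $G[X]$ is incident with all $r$ edges of this cut. As $G$ is connected, so is $G[X]$, and likewise $G[\overline{X}]$. Thus $G/X$ and $G/\overline{X}$ are class $1$ by (M), and so is $G$, a contradiction.

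2. If three vertices span $k$ edges, then $3r-2k \geq r+2$ by 1.

3. A vertex with at most two neighbors contradicts 2. If $v$ is a cut vertex, then $G-v$ has an odd component, and fewer than $r$ edges leave it.

4. The graph $G-M$ is class $2$, so by the choice of $r$ it is not an $(r-1)$-graph. It therefore has an odd cut of size less than $r-1$, and by parity of size at most $r-3$.
\end{proof}

It follows that $m(e) \leq r-2$ for all $e$, and that each end of an $(r-2)$-edge is incident with exactly two other edges of $H$, both of them $1$-edges.

Fix an embedding of the \emph{simple} graph $H$ as in the previous subsection, and identify faces with their boundary circuits. A \emph{$k$-face} has $k$ edges, and a \emph{$k^+$-face} has at least $k$. Every edge lies on two distinct faces, which are \emph{adjacent}. Two faces never share two consecutive edges, since $H$ has minimum degree at least $3$. A \emph{door} is a $1$-edge that lies on no $3$-face.

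Give each face $f$ the charge
\[
\omega(f)=\sum_{e \in E(f)} \bigl(r-2m(e)\bigr)-2r .
\]
If there are $\phi$ faces, then $2|E(G)|=r|V(H)|$ and Euler's formula give
\begin{equation} \label{Eq: total}
\sum_f \omega(f) = -2r\bigl(|V(H)|-|E(H)|+\phi\bigr) <0 .
\end{equation}
We will redistribute the charge so that every face has final charge $\omega'(f) \geq 0$.

\subsection{Frames}

Let $a$ and $b$ be disjoint edges of $H$. A \emph{frame for $a$ and $b$} is a $2$-factor $F$ of $G$ such that $G-E(F)$ is class $1$ and $F$ has exactly two odd circuits, one through $a$ and one through $b$. The edges of $G$ that join these two circuits are the \emph{links} of $F$.

If $F$ is any $2$-factor such that $G-E(F)$ is class $1$, then $F$ has an odd circuit, because $G$ is class $2$. The number of its odd circuits is even. So $F$ is a frame for $a$ and $b$ as soon as each of its odd circuits passes through $a$ or $b$.

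\begin{lem} \label{Lemma: mates}
Let $F$ be a frame, and partition $E(G)\setminus E(F)$ into perfect matchings $M_1,\dots,M_{r-2}$. For each $i$ there is a cut $D_i$ that contains all links, no edge of $F$, and exactly one edge of $M_j$ for each $j \neq i$. Consequently, each $M_j$ contains at most one link, and there are at most $r-2$ links.
\end{lem}

\begin{proof}
Take an odd cut $D_i=\partial(X)$ with $|D_i \setminus M_i| \leq r-3$. It meets each of the $r-3$ matchings $M_j$ with $j \neq i$. So it meets each of them once and avoids $F$. Thus the odd set $X$ is a union of vertex sets of circuits of $F$, and it contains exactly one of the two odd circuits. The last statement follows because $r-2 \geq 2$.
\end{proof}

\begin{lem} \label{Lemma: doors}
Let $F$ be a frame for $a$ and $b$, and let $L$ be the set of edges of $G$ that join an end of $a$ to an end of $b$. If $|L| \geq r-2$, then $|L|=r-2$, and every path from an end of $a$ to an end of $b$ that avoids $L$ contains $r-1$ doors. These can be chosen so that none is incident with a common end of all edges of $L$.
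\end{lem}

\begin{proof}
Take $M_i$ and $D_i$ as in Lemma~\ref{Lemma: mates}. Then $L$ consists of one edge of each $M_i$, and $D_i \setminus L \subseteq M_i$ for $1 \leq i \leq r-2$.

We find one more cut. Let $pp'$ be the edge of $L \cap M_1$, and let $M_0$ consist of $pp'$ and a perfect matching of $F-p-p'$. Take an odd cut $D_0$ with $|D_0 \setminus M_0| \leq r-3$. Then $D_0 \setminus M_0$ consists of one edge of each of $M_2,\dots,M_{r-2}$. Since $D_0$ meets $M_1$, it contains $pp'$. It contains no edge of $F$ at $p$ or $p'$, and so neither $a$ nor $b$. Hence $L \subseteq D_0$ and $D_0 \setminus L \subseteq M_0 \cap E(F)$.

The sets $N_i=D_i \setminus L$, for $0 \leq i \leq r-2$, are thus pairwise disjoint matchings. Their edges are $1$-edges, since $D_i$ and $L$ are unions of parallel classes. Each $D_i$ separates $a$ from $b$. So a path as in the statement meets every $N_i$, and in particular it has at least $r-1 \geq 3$ edges.

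Suppose that an edge of $N_i$ lies in a triangle. Exactly one other edge of the triangle is in $D_i$, and it is in $L$ because $N_i$ is a matching. The two edges of the triangle outside $L$ then form a path as in the statement, which is too short. Hence all edges of $N_i$ are doors.

Finally, a common end of all edges of $L$ is $p$ or $p'$. Its two edges outside $L$ belong to $F$, and they lie in no $D_i$.
\end{proof}

We obtain frames in two ways. In both, we color a modified graph and pull back the $2$-factor formed by two of the colors.

Let $v_1,\dots,v_4$ be distinct vertices with $v_2v_3, v_4v_1 \in E(H)$. The \emph{$v_1v_2v_3v_4$-swap} of $G$ is obtained by deleting one edge $v_2v_3$ and one edge $v_4v_1$, and adding new edges $v_1v_2$ and $v_3v_4$.

\begin{lem} \label{Lemma: swap}
The $v_1v_2v_3v_4$-swap $G'$ is an $r$-graph. If it is class $1$, then there is a frame for $v_2v_3$ and $v_4v_1$. It is class $1$ whenever $v_1v_2v_3v_4$ is a circuit of $H$ and
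\begin{equation} \label{Eq: swap}
m(v_1v_2)+m(v_3v_4) \geq m(v_2v_3)+m(v_4v_1).
\end{equation}
\end{lem}

\begin{proof}
Degrees are unchanged and a cut loses at most two edges, so $G'$ is an $r$-graph by Lemma~\ref{Lemma: basic}. Given an $r$-edge coloring of $G'$, let $F'$ be a union of two color classes that contains both new edges. Undoing the swap turns $F'$ into a $2$-factor $F$ of $G$ with $G-E(F)=G'-E(F')$. A circuit of $F$ through neither $v_2v_3$ nor $v_4v_1$ is a circuit of $F'$ and hence even. So $F$ is a frame.

In the last statement, $G'_s$ is a subgraph of $H$ and \eqref{Eq: swap} gives $q(G') \geq q(G)+4$. So (M) applies.
\end{proof}

\begin{lem} \label{Lemma: contraction}
Let $xuv$ be a path of $H$ such that $X=\{x,u,v\}$ spans $r-1$ edges of $G$. Suppose that $v$ has exactly two neighbors $y,y'$ outside $X$, and that $m(vy')=1$. Then there is a frame for $xu$ and $vy$.
\end{lem}

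\begin{proof}
Delete one edge $vy$ and the edge $vy'$, add a new edge $e=yy'$, and identify $X$ to a vertex $z$. The resulting graph $G'$ is $r$-regular. Let $Z \subseteq V(G')\setminus\{z\}$ be odd. Then $|\partial_{G'}(Z)|=|\partial_G(Z)|$ unless $y,y' \in Z$. In that case the cut loses two edges, but $\partial_G(Z)$ is non-trivial. So $G'$ is an $r$-graph. Moreover, $G'_s$ is a subgraph of the graph obtained from $H$ by contracting $xu$ and $vy$. By (M), $G'$ has an $r$-edge coloring.

Of the $r$ edges at $z$, exactly $m(uv)+1$ come from $x$, exactly $m(xv)+1$ come from $u$, and exactly $m(xu)-1$ come from $v$. Those from $v$ end in $y$, so they are adjacent to $e$. Hence the color $\alpha$ of $e$ appears on an edge from one of $x$ and $u$. Let $\beta$ be the color of an edge from the other one. In the $2$-factor with colors $\alpha$ and $\beta$, replace $z$ by an edge $xu$, and replace $e$ by the path $yvy'$. This gives a $2$-factor $F$ of $G$, in which every circuit through neither $xu$ nor $vy$ is even.

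Each of the other $r-2$ colors appears at exactly one vertex of $X$. Give it to an edge outside $F$ that joins the other two vertices of $X$. By the count above there are exactly as many such edges as needed. Thus $G-E(F)$ is class $1$, and $F$ is a frame.
\end{proof}

\begin{lem} \label{Lemma: faces}
Let $f$ be a face.
\begin{enumerate}
\item If $f$ contains an $(r-2)$-edge, then $f$ has $r-1$ doors and two further $1$-edges.
\item Suppose that $f$ shares the edge $uv$ with another face, which is a $3$-face $xuv$. If $m(vu)+m(vx)=r-2$ and $v$ has four neighbors, then $f$ has $r-1$ doors that are not incident with $v$.
\end{enumerate}
\end{lem}

\begin{proof}
In 1, let $uv$ be the $(r-2)$-edge and let $x \neq v$ be a neighbor of $u$. In both cases, $\{x,u,v\}$ spans at least, and hence exactly, $r-1$ edges. Also, $v$ is joined to the rest of the graph by two $1$-edges $vy$ and $vy'$. Lemma~\ref{Lemma: contraction} gives a frame for $xu$ and $vy$. Lemma~\ref{Lemma: doors} applies, and $L$ consists of the $r-2$ edges from $v$ to $\{x,u\}$.

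The path $f-uv$ avoids $L$; in 2, this is because $f$ cannot share both $vu$ and $vx$ with the $3$-face. So the path contains $r-1$ doors not incident with $v$. In 1, they can be chosen not incident with $u$ either, and the two edges of $f$ next to $uv$ are further $1$-edges.
\end{proof}

\section{$4$-graphs} \label{Sec: 4}

In this section $r=4$. By Lemma~\ref{Lemma: basic}, every $3$-face consists of $1$-edges.

\subsection{Structure of faces}

\begin{lem} \label{Lemma: 4-case}
If a face $f$ contains a $2$-edge or is adjacent to a $3$-face, then $f$ has at least five $1$-edges, and at least three of them are doors.
\end{lem}

\begin{proof}
By Lemma~\ref{Lemma: faces}(1), we may assume that $f$ has no $2$-edge and shares $uv$ with a $3$-face $xuv$. The second edge of $f$ at $v$ is a $1$-edge other than $vx$, so $v$ has four neighbors. By Lemma~\ref{Lemma: faces}(2), $f$ has three doors besides its two edges at $v$.
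\end{proof}

\subsection{Discharging procedure}

A face with $s$ $1$-edges has charge $2s-8$. Let each $3$-face take $\frac23$ across each of its edges. By Lemma~\ref{Lemma: 4-case}, no two $3$-faces are adjacent, so they end with charge $0$. A face as in Lemma~\ref{Lemma: 4-case} ends with at least $2s-8-\frac23(s-3)$, which is positive since $s \geq 5$. Every other $4^+$-face has $s \geq 4$ and loses nothing. This contradicts \eqref{Eq: total}, and so $r \neq 4$.

\section{$5$-graphs} \label{Sec: 5}

Now $r=5$. Call a face \emph{big} if it has at least four doors. By Lemma~\ref{Lemma: faces}(1), every face with a $3$-edge is big. By Lemma~\ref{Lemma: basic}, a $3$-face has no $3$-edge and at most one $2$-edge.

\subsection{Structure of faces}

\begin{lem} \label{Lemma: three}
If $xuvy$ is a path of three $2$-edges, then every circuit of $H$ through $uv$ contains a door with no end in $\{x,u,v,y\}$.
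\end{lem}

\begin{proof}
By Lemma~\ref{Lemma: basic}, the fifth edge of $G$ at $v$ has its other end outside the path. So Lemma~\ref{Lemma: contraction} gives a frame $F$ for $xu$ and $vy$. In the notation of Lemma~\ref{Lemma: mates}, we may assume that the two links $uv$ lie in $M_1$ and $M_2$. Then all other edges of $D_3$ lie in $M_3$.

One edge $xu$ and one edge $vy$ lie in odd circuits of $F$. The edges parallel to them are not in $F$, so they are in $M_3$. They are not in $D_3$, since $D_3$ avoids $F$. Hence the edges of $D_3$ other than $uv$ are pairwise disjoint $1$-edges with no end in $\{x,u,v,y\}$. The cut $D_3$ is therefore a matching of $H$, and so it meets no triangle. Thus its $1$-edges are doors, and every circuit through $uv$ contains one of them.
\end{proof}

\begin{lem} \label{Lemma: two paths}
No circuit of $H$ consists of two $1$-edges and two disjoint paths, each formed by one or two $2$-edges.
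\end{lem}

\begin{proof}
Suppose that the paths run from $v_1$ to $v_2$ and from $v_3$ to $v_4$, and that the $1$-edges are $v_2v_3$ and $v_4v_1$. We claim that the $v_1v_2v_3v_4$-swap $G'$ is class $1$. If both paths have length one, then \eqref{Eq: swap} holds. Otherwise, contract in $G'$ each of the paths that has length two. The three vertices of such a path span five edges of $G'$, so they define a tight cut. The result is a $5$-graph with fewer vertices. Its underlying simple graph is a minor of $H$, because each new edge has disappeared or is parallel to an old one. The claim follows from (M) and Observation~\ref{Obs: tight}.

So there is a frame $F$ for $v_2v_3$ and $v_4v_1$, and each of the two paths has its ends on different odd circuits of $F$. An inner vertex of a path is incident with only one edge outside that path. It is thus joined in $F$ to an end of the path, and lies on an odd circuit as well. Hence each path contains a $2$-edge between the two odd circuits. This gives four links, contrary to Lemma~\ref{Lemma: mates}.
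\end{proof}

\begin{lem} \label{Lemma: quadrilateral}
Let $v_1v_2v_3v_4$ be a circuit that satisfies \eqref{Eq: swap} and bounds a disc $\Delta$. Suppose that $\Delta$ consists of two adjacent $3$-faces, or that $\Delta$ is a $4$-face and $m(v_1v_2)+m(v_3v_4) \geq 3$. Then the faces outside $\Delta$ at $v_1v_2$ and at $v_3v_4$ are big.
\end{lem}

\begin{proof}
By Lemma~\ref{Lemma: swap} there is a frame for $v_2v_3$ and $v_4v_1$. Lemma~\ref{Lemma: doors} applies, and $L$ consists of exactly three edges of $G$: those representing $v_1v_2$, $v_3v_4$ and the diagonal in $\Delta$, if there is one. By symmetry, consider the face $f$ outside $\Delta$ at $v_1v_2$. If $f$ contains a path from $\{v_2,v_3\}$ to $\{v_4,v_1\}$ that avoids $L$, then $f$ is big.

Otherwise $f$ consists of $v_1v_2$, a path from $v_2$ to $v_3$, the edge $v_3v_4$, and a path from $v_4$ to $v_1$. Then the interiors of $\Delta$ and $f$, together with the open edges $v_1v_2$ and $v_3v_4$, form an annulus. So there is a two-sided simple closed curve that crosses the edges of $L$ once each and meets the graph nowhere else. On the sphere and on the projective plane such a curve separates the surface. Hence $L$ is a cut of size $3$. By parity it is an odd cut, which is impossible in a $5$-graph.
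\end{proof}

\subsection{Discharging procedure}

A $1$-edge contributes $3$ to $\omega(f)+10$, a $2$-edge contributes $1$, and a $3$-edge contributes $-1$.

\subsubsection{Rules}

\begin{description}
\item[R1] A big face sends $1$ across each of its $2$-edges.
\item[R2] If a $4^+$-face $f$ shares a $1$-edge $e$ with a $3$-face, then $f$ sends across $e$ the amount
\[
\begin{cases}
\frac13 & \text{if $f$ is not big,}\\
1 & \text{if $f$ is big and $e$ is adjacent to a $3$-edge,}\\
2 & \text{otherwise.}
\end{cases}
\]
\end{description}

\subsubsection{Non-negativity of faces}

For an edge $e$ of a face $f$, the \emph{value} of $e$ is $5-2m(e)$ minus the amount that $f$ sends across $e$. Thus $\omega'(f) \geq 0$ if the values of the edges of $f$ and the charge received by $f$ add up to at least $10$. Doors have value $3$.

\subsubsection*{$3$-faces}

A $3$-face $f$ sends nothing. Suppose first that it has only $1$-edges, so that $\omega(f)=-1$. If $f$ is adjacent to a $3$-face, label the boundary of their union so that \eqref{Eq: swap} holds. One of $v_1v_2$ and $v_3v_4$ lies on $f$, and $f$ receives at least $1$ across it by Lemma~\ref{Lemma: quadrilateral}. Otherwise $f$ receives at least $\frac13$ across each edge.

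Now let $f=xuv$ with $m(uv)=2$, so that $\omega(f)=-3$. By Lemmas~\ref{Lemma: basic} and~\ref{Lemma: three}, $u$ and $v$ are not both incident with a second $2$-edge. So we may assume that $v$ has four neighbors. By Lemma~\ref{Lemma: faces}(2), the faces across $vu$ and $vx$ are big. They send $1$ and $2$, respectively, unless $x$ is incident with a $3$-edge. In that case the face across $xu$ contains this $3$-edge and is big too, and $f$ receives $1$ across each edge.

\subsubsection*{Big faces}

If a big face $f$ has no $3$-edge, then all values are non-negative, and four doors contribute $12$. Otherwise, let each $3$-edge of $f$ take $\frac12$ from the value of each of its two neighbors on $f$. These neighbors are $1$-edges of value at least $2$. Afterwards all values are non-negative, every $1$-edge has value at least $1$, and every door has value at least $2$. By Lemma~\ref{Lemma: faces}(1), the sum is at least $4 \cdot 2+2=10$.

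\subsubsection*{The remaining faces}

Let $f$ be a $4^+$-face that is not big, and let $s$ be the number of its $1$-edges. Each $1$-edge has value at least $\frac83$. All other edges are $2$-edges and have value $1$. So we are done if $s \geq 4$, or if $s=3$ and $f$ is a $5^+$-face. If $s=3$ and $f$ is a $4$-face, then $f$ receives $1$ across its $2$-edge by Lemma~\ref{Lemma: quadrilateral}, and the total is at least $8+1+1$. Hence let $s \leq 2$.

Suppose that $f$ has three consecutive $2$-edges. Then $s \geq 1$ by Lemma~\ref{Lemma: three}. Let $R$ be a maximal path of $2$-edges on $f$ of length at least three, preceded by the $1$-edge $g$ and followed by the $1$-edge $g'$. By Lemma~\ref{Lemma: three}, $f$ has a door that avoids the first four vertices of $R$. This door is not $g$. So $g' \neq g$, the door is $g'$, and $R$ has length at least four. By symmetry $g$ is a door as well, and the total is at least $3+3+4$.

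Finally, suppose that $f$ has no three consecutive $2$-edges. Then $s=2$, and by Lemma~\ref{Lemma: two paths} the two $1$-edges are consecutive. So $f$ is a $4$-face with multiplicities $2,2,1,1$ in this order. By Lemma~\ref{Lemma: quadrilateral}, the faces across all four edges are big. Thus $f$ sends nothing and receives $2$, and the total is $3+3+1+1+2$.

\medskip

All final charges are non-negative, which contradicts \eqref{Eq: total}. This proves Theorem~\ref{Thm: main}. \qed

\section{Concluding remarks} \label{Sec: remarks}

The Petersen graph enters the proof only through Theorem~\ref{Thm: cubic}. Whenever induction is applied, it is to a graph whose underlying simple graph is a minor of $H$. So we have proved the following.

\begin{theo}
Let $\mathcal{C}$ be a minor-closed class of simple projective planar graphs. If every $3$-graph $G$ with $G_s \in \mathcal{C}$ is class $1$, then so is every $4$-graph and every $5$-graph $G$ with $G_s \in \mathcal{C}$.
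\end{theo}

For the class of planar graphs, this derives Guenin's edge-coloring theorem \cite{Guenin} from the 4-Color-Theorem.

\begin{thebibliography}{9}

\bibitem{CEKS}
M.~Chudnovsky, K.~Edwards, K.~Kawarabayashi and P.~Seymour.
Edge-colouring seven-regular planar graphs.
\emph{J. Combin. Theory Ser. B}, 115:276--302, 2015.

\bibitem{CES}
M.~Chudnovsky, K.~Edwards and P.~Seymour.
Edge-colouring eight-regular planar graphs.
\emph{J. Combin. Theory Ser. B}, 115:303--338, 2015.

\bibitem{DKK}
Z.~Dvo\v{r}\'ak, K.~Kawarabayashi and D.~Kr\'al'.
Packing six $T$-joins in plane graphs.
\emph{J. Combin. Theory Ser. B}, 116:287--305, 2016.

\bibitem{Guenin}
B.~Guenin.
Packing $T$-joins and edge colouring in planar graphs.
Manuscript, \url{https://math.uwaterloo.ca/~bguenin/papers/colour.pdf}.

\bibitem{apex}
Y.~Inoue, K.~Kawarabayashi, R.~Matsuo, A.~Miyashita, B.~Mohar and T.~Sonobe.
Three-edge-coloring apex cubic graphs.
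arXiv:2608.22870, 2026.

\bibitem{IKMMS}
Y.~Inoue, K.~Kawarabayashi, A.~Miyashita, B.~Mohar and T.~Sonobe.
Three-edge-coloring projective planar cubic graphs: A generalization of the Four Color Theorem.
In \emph{Proc. FOCS 2024}. Full version: arXiv:2405.16586.

\bibitem{KSY}
A.~Kidner, E.~Steffen and W.~Yu.
Edge-coloring $4$- and $5$-regular projective planar graphs with no Petersen-minor.
arXiv:2512.14285, 2025.

\bibitem{MT}
B.~Mohar and C.~Thomassen.
\emph{Graphs on Surfaces}.
Johns Hopkins University Press, 2001.

\end{thebibliography}

\end{document}
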